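\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\prog}[1]{\ulcorner #1\urcorner}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Paths}{\mathrm{Paths}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\cl}{\mathrm{cl}}

\title{Complete Propositional Dynamic Logic of Recursive Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a finite, sound, and complete Hilbert calculus for
propositional dynamic logic (PDL) with visibly pushdown programs, the decidable
logic of recursive programs due to L\"oding, Lutz, and Serre. The calculus adds
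only an unfolding axiom and Park's induction rule to Segerberg's axioms. To our
knowledge, it is the first finite complete axiomatization of a nonregular
extension of PDL.

The logic lacks the finite model property, and unfolding a recursive program
creates infinitely many different proof obligations. To overcome this, the
programs that constrain a run
are composed in parallel, and the call stack is treated as an environment that
is known only through one of finitely many contracts. One lemma is a form of
parallel injection, which Brieger, Mitsch, and Platzer use for communicating
hybrid programs. A second theorem extends
completeness to unrestricted recursion in the programs being verified. Allowing
unrestricted recursion in hypotheses as well would rule out every effective
axiomatization.
\end{abstract}

\noindent\textbf{Keywords:} Dynamic logic, Recursive programs, Visibly pushdown
languages, Parallel injection, Assumption-commitment reasoning, Completeness

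\section{Introduction}

This article is about the proof theory of recursion in propositional dynamic
logic (PDL) \cite{FL}. For regular programs, which have loops but no
procedures, Segerberg's axioms \cite{Seg} prove every valid formula
\cite{KP,HKT}. For arbitrary recursive programs no such result is possible:
Harel, Pnueli, and Stavi \cite{HPS} showed that validity becomes highly
undecidable.

A large decidable logic lies between these extremes. Koren and Pnueli
\cite{KoP} found that PDL stays decidable when the program
$\{c^nr^n\mid n\ge0\}$ is added, and Harel and Raz \cite{HR} extended this to
simple-minded pushdown automata. L\"oding, Lutz, and Serre \cite{LLS} subsumed
both results by admitting all \emph{visibly pushdown} programs \cite{AM}, whose
procedure calls and returns are observable actions. We call their logic recPDL.
These results decide validity, but they do not identify the reasoning principles
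that account for it. We know of no finite axiomatization for any of these
logics.

The usual completeness argument for PDL builds a finite model from the finitely
many formulas that arise by unfolding programs. Neither ingredient survives
recursion. Some satisfiable formulas have only infinite models. Moreover, each
call leaves behind an obligation for the matching return, so the obligations at
a state grow with the call stack. They also interact. Two postconditions that
are each consistent may contradict one another, and then the running procedure
must avoid every return at which both fall due.

The main result of this article is that the simplest candidate calculus is
complete nonetheless:
\[
\text{recPDL}\;=\;\text{Segerberg's axioms}\;+\;\text{unfolding}\;+\;
\text{Park induction}.
\]
No oracle or infinitary rule is involved, and derivations stay inside recPDL.

One step of the proof resembles the way in which Brieger, Mitsch, and Platzer \cite{BMP} obtain
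completeness for parallel hybrid systems. They describe each component by its
\emph{strongest promises} about observable behavior, including unfinished runs.
They transfer these to a parallel composition by \emph{parallel injection}
$[\alpha]\psi\to[\alpha\parallel\beta]\psi$, and combine the results by ordinary
modal reasoning. Their logic has no recursion, and recPDL has no parallel
operator. But visibly pushdown programs that read the same run call and return
at the same moments, so their lock-step composition is again such a program.
Injection then yields
\begin{equation}\label{eq:idea}
[\alpha]\theta\wedge[\beta]\theta'\;\to\;
[\alpha\parallel\beta](\theta\wedge\theta').
\end{equation}
The postconditions $\theta,\theta'$ may describe an arbitrarily deep stack. Once
they stand under the same box, however, they can be replaced by finite
information: which returns are consistent with both. This gives finitely many
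contracts between a procedure and its callers, and they take over the role of
the finite closure.

\paragraph{Summary}
The contributions are as follows.
\begin{enumerate}
\item[(i)] Parallel injection for recursive procedures is derived from Park's
rule (Lemma~\ref{lem:inject}), and it leads to a finite system of provable
contracts for call stacks (Lemma~\ref{lem:step}).
\item[(ii)] The calculus is proved complete for recPDL
(Theorem~\ref{thm:visible}).
\item[(iii)] Completeness is extended to formulas whose positive boxes contain
arbitrary recursion (Theorem~\ref{thm:hidden}). This covers partial correctness
of all context-free programs over internal actions, with pre- and postconditions
from recPDL.
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:logic} defines the logic and Section~\ref{sec:calculus} the
calculus. Section~\ref{sec:complete} proves the two completeness theorems.
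Related work and conclusions follow in Sections~\ref{sec:related}
and~\ref{sec:conclusion}. The appendices prove the normal forms for programs.

\section{Dynamic Logic of Recursive Programs}\label{sec:logic}

We introduce PDL with general recursion and single out recPDL as a syntactic
fragment.

\subsection{Syntax}

Atomic programs are divided into \emph{calls} $c$, \emph{returns} $r$, and
\emph{internal actions} $a$. Propositional letters are written $p$, and
recursion variables $X,Y$.

\begin{definition}[Programs and formulas]
\emph{Balanced programs} $\beta$, \emph{programs} $\alpha$, and \emph{formulas}
$\varphi$ are generated as follows. In the second line $\beta$ must be
\emph{closed}, that is, without free recursion variables.
\begin{align*}
\beta&::=a\mid\varphi?\mid X\mid c;\beta;r\mid\beta;\beta\mid\beta\cup\beta
  \mid\beta^*\mid\mu X.\beta\\
\alpha&::=\beta\mid c\mid r\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*\\
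\varphi&::=p\mid\bot\mid\varphi\to\varphi\mid[\alpha]\varphi
\end{align*}
The other connectives and $\langle\alpha\rangle$ are the usual abbreviations. We
write $1$ for $\top?$ and $0$ for $\bot?$.
\end{definition}

\begin{definition}[Visible recursion]
A $\mu$-term is \emph{visible} if it has the form $\mu X.(c;\beta;r)$, and
\emph{hidden} otherwise. A program is visible if all its $\mu$-subterms outside
tests are visible. A formula is visible if all $\mu$-terms in it, including
those in tests, are visible. The logic recPDL consists of the visible formulas.
\end{definition}

Thus a visible procedure announces each activation by a call and each
termination by a return. Programs such as $c^*;r^*$ may still leave calls or
returns unmatched.

\subsection{Semantics}

A model interprets propositional letters by sets of states and atomic programs
by relations. The PDL operators have their usual meaning, and $\mu X.\beta$
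denotes the least fixed point of $\beta$ on relations. A formula is \emph{valid}
if it holds at every state of every model.

Programs also denote languages. A \emph{letter} is an atomic program or a test
other than $0$ and $1$. Internal actions and test letters are \emph{neutral}.
The language $L(\alpha)$ is obtained by reading the operators as concatenation,
union, star, and least fixed point, with $L(1)=\{\varepsilon\}$ and
$L(0)=\emptyset$. By continuity, the relation of $\alpha$ is the union of the
relations of the words in $L(\alpha)$.

Read calls as opening and returns as closing brackets. A word is \emph{balanced}
if all brackets are matched, and a \emph{block} is a word $cwr$ with $w$
balanced. Every word factors uniquely into neutral letters, maximal blocks,
unmatched returns, and unmatched calls, and the unmatched returns precede the
unmatched calls.

A \emph{visibly pushdown automaton} pushes one symbol on a call and ignores its
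stack on a neutral letter. On a return it pops one symbol, or observes that the
stack is empty and leaves it so. It accepts by final state. The resulting
\emph{visibly pushdown languages} (VPLs) over a finite alphabet include the
regular languages. They are closed under Boolean operations, concatenation, and
star, and each is accepted by a complete deterministic automaton \cite{AM}. The
next proposition, proved in Appendix~\ref{app:decl}, shows that visible programs
are a term notation for the automata used in \cite{LLS}.

\begin{proposition}[Visible programs]\label{prop:vpl}
The language of a visible program is a VPL. Conversely, every VPL $K$ is the
language of a visible program $\prog K$ over the same letters. If all words of
$K$ are balanced, $\prog K$ can be chosen balanced.
\end{proposition}

\begin{example}[No finite models]\label{ex:kappa}
Let $\kappa_n=\mu X.(c^n;(1\cup X);r^n)$, with language
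$\{c^{kn}r^{kn}\mid k\ge1\}$. The formula
\[
[c^*]\langle c\rangle\top\wedge[c^*;r^*]\langle r\rangle\top
\wedge[\kappa_1]p\wedge[\kappa_1;r;r^*]\neg p
\]
holds at the root of the tree of words $c^ir^j$ if $p$ means $i=j$. In a finite
model, some state would be reached by both $c^i$ and $c^j$ with $1\le i<j$.
Following $r^j$ from there gives a contradiction. See \cite{HS} for more on this
phenomenon.
\end{example}

\section{Axiomatization}\label{sec:calculus}

\subsection{Proof Calculus}

Figure~\ref{fig:calculus} shows the calculus. Its last line is the only addition
to the calculus of PDL. Rule (Park) \cite{Park} says that $\mu X.\beta$ is
contained in every program closed under $\beta$.

\begin{figure}[ht]
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\multicolumn{4}{l}{\text{propositional tautologies and modus ponens}}\\[3pt]
(\mathrm K)&[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)&
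(\mathrm G)&\text{from }\varphi\text{ infer }[\alpha]\varphi\\[3pt]
(?)&[\psi?]\varphi\leftrightarrow(\psi\to\varphi)&
(;)&[\alpha;\alpha']\varphi\leftrightarrow[\alpha][\alpha']\varphi\\[3pt]
(\cup)&[\alpha\cup\alpha']\varphi\leftrightarrow
  [\alpha]\varphi\wedge[\alpha']\varphi&
(*)&[\alpha^*]\varphi\leftrightarrow\varphi\wedge[\alpha][\alpha^*]\varphi\\[3pt]
(\mathrm I)&\varphi\wedge[\alpha^*](\varphi\to[\alpha]\varphi)
  \to[\alpha^*]\varphi\\[8pt]
(\mu)&[\mu X.\beta]\varphi\leftrightarrow[\beta(\mu X.\beta)]\varphi&
(\mathrm{Park})&\dfrac{[\gamma]p\to[\beta(\gamma)]p}
  {[\gamma]\varphi\to[\mu X.\beta]\varphi}
\end{array}
\]
\caption{The calculus. Here $\beta(\gamma)$ is $\beta$ with $\gamma$ substituted
for $X$. In (Park), $\gamma$ is closed and balanced, and $p$ occurs in neither
$\beta$ nor $\gamma$.}\label{fig:calculus}
\end{figure}

\begin{theorem}[Soundness]
Every derivable formula is valid.
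\end{theorem}
\begin{proof}
Only (Park) needs comment. Given a model and a state $s$, reinterpret $p$ as the
set of $\gamma$-successors of $s$. This changes neither $\gamma$ nor
$\beta(\gamma)$. By the premise, every $\beta(\gamma)$-successor of $s$ is a
$\gamma$-successor. So $\gamma$ denotes a prefixed point of $\beta$ and contains
$\mu X.\beta$.
\end{proof}

The \emph{visible calculus} allows only visible formulas in derivations, and the
\emph{full calculus} allows all formulas. Unless we specify one, $\vdash$ may
denote either, with formulas and programs restricted accordingly. Write
$\alpha\le\alpha'$ if $\vdash[\alpha']\varphi\to[\alpha]\varphi$ for all
$\varphi$, and $\alpha\equiv\alpha'$ if both inequalities hold. Then
$\mu X.\beta\equiv\beta(\mu X.\beta)$, and $\beta(\gamma)\le\gamma$ implies
$\mu X.\beta\le\gamma$. Also, $\alpha\equiv0$ iff $\vdash[\alpha]\bot$.

\begin{lemma}[Regular reasoning]\label{lem:reg}\leavevmode
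\begin{enumerate}
\item The operators $;$, $\cup$, and ${}^*$ are monotone for $\le$. So is the
substitution of closed balanced programs for the free variables of a balanced
program.
\item Suppose the PDL program $e$ is contained in the PDL program $f$ in every
model. Then $e\le f$ after any substitution of programs for atomic programs and
formulas for propositional letters. In particular this applies if
$L(e)\subseteq L(f)$.
\item Take a finite graph with edges labeled by programs, and let $e_{st}$ be a
regular expression for its walks from $s$ to $t$. If
$\vdash\theta_s\to[x]\theta_{s'}$ for each edge $s\xrightarrow{x}s'$, then
$\vdash\theta_s\to[e_{st}]\theta_t$. If $x;\gamma_{s'}\le\gamma_s$ for each such
edge, then $e_{st};\gamma_t\le\gamma_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The regular operators are monotone as in PDL. Substitution is handled by
induction on the program. For the $\mu$-case let $\gamma\le\gamma'$ and
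$\kappa=\mu Y.\beta(\gamma',Y)$. Then
$\beta(\gamma,\kappa)\le\beta(\gamma',\kappa)\equiv\kappa$, so (Park) gives
$\mu Y.\beta(\gamma,Y)\le\kappa$.

The calculus without its last line derives all valid PDL formulas
\cite{KP,HKT}, and these derivations are closed under substitution. This gives
item~2. For item~3, regard the edge labels as atomic and let $U$ be their union.
The PDL formula
$[U^*]\bigwedge_{s\xrightarrow{x}s'}(p_s\to[x]p_{s'})\to(p_s\to[e_{st}]p_t)$
is valid. Substitution and (G) give the first claim. The second is the case
$\theta_s=[\gamma_s]\varphi$.
\end{proof}

We use items~1 and~2 without mention. By item~2, a regular language $R$ whose
letters are programs determines a program up to $\equiv$, which we also write
$R$. If some letters are variables and $S$ assigns programs to them, the program
is written $R(S)$.

Mutual recursion is expressed by declarations. A \emph{declaration} has a finite
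set $Q$ of variables and an inequality $X\ge c_X;R_X;r_X$ for each $X\in Q$.
Here $R_X$ is a regular language over $Q$ and finitely many closed balanced
programs. The pair $(c_X,r_X)$ is the \emph{bracket} of $X$. The declaration is
\emph{flat} if those closed programs are neutral letters. A \emph{solution}
assigns closed balanced programs $S_X$ such that $c_X;R_X(S);r_X\le S_X$ for all
$X$. The least solution in languages is written $L(X)$.

\begin{lemma}[Declarations]\label{lem:decl}\leavevmode
\begin{enumerate}
\item Every declaration has a $\le$-least solution $S$, with $L(S_X)=L(X)$. It
consists of $\mu$-terms over the letters of the declaration, and they are
visible programs if the programs in the declaration are.
\item Given finitely many closed $\mu$-terms that are visible programs, there is
a flat declaration over their letters, with least solution $S$, such that each
given term $\kappa$ has $\kappa\equiv S_X$ and $L(\kappa)=L(X)$ for some $X$.
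\end{enumerate}
\end{lemma}
This is Beki\v c's principle \cite{Bek} inside the calculus. The proof is in
Appendix~\ref{app:decl}.

\subsection{Example}

The lock-step composition of $\kappa_2$ and $\kappa_3$ from
Example~\ref{ex:kappa} is $\kappa_6$. Axiom $(\mu)$ gives
\[
c^2;(1\cup\kappa_2);r^2\;\equiv\;\kappa_2\;\le\;1\cup\kappa_2 .
\]
Using this three times, $c^6;(1\cup\kappa_2);r^6\le\kappa_2$. Rule (Park) yields
the injection $\kappa_6\le\kappa_2$, and $\kappa_6\le\kappa_3$ follows in the
same way. Hence
\[
\vdash[\kappa_2]\theta\wedge[\kappa_3]\theta'\to
[\kappa_6](\theta\wedge\theta'),
\]
which is an instance of \eqref{eq:idea}. If $\theta\wedge\theta'$ is
inconsistent, we obtain $[\kappa_6]\bot$. This conclusion no longer mentions
$\theta$ or $\theta'$, however large they are. The contracts of
Section~\ref{sec:contracts} collect such conclusions systematically.

\section{Completeness}\label{sec:complete}

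Section~\ref{sec:visible} proves completeness for recPDL.
Section~\ref{sec:hidden} reuses that proof for hidden recursion, by
approximating hidden procedures from above with visible ones.

\subsection{Completeness for Visible Recursion}\label{sec:visible}

\begin{theorem}[Completeness for recPDL]\label{thm:visible}
Every valid visible formula is derivable in the visible calculus.
\end{theorem}
\begin{proof}[Proof outline]
Section~\ref{sec:parallel} derives parallel injection and deduces that all
language inclusions between visible programs are provable. After that, any VPL
can be used as a program in derivations.

Given an underivable formula, Section~\ref{sec:contracts} considers runs whose
states are labeled with its subformulas. A deterministic monitor follows all box
formulas along such a run at once. To each configuration of the monitor we
assign one of finitely many contract formulas, and we prove that the contracts
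are passed on along balanced words and calls.

Section~\ref{sec:proof} builds a countermodel from the runs along which every
contract is consistent. The runs that lose consistency can be collected in a
program, and the current contract proves that this program cannot be executed.
So they cannot include all witnesses of a diamond that is consistent with the
contract.
\end{proof}

\subsubsection{Parallel Composition of Procedures}\label{sec:parallel}

Fix a flat declaration with variables $Q$, neutral letters $N$, and least
solution $S$.

\begin{definition}[Lock-step composition]
Let $J$ be a finite nonempty set. A \emph{$J$-tuple} is a map $t:J\to Q$ whose
values all have the same bracket $(c_t,r_t)$. The $j$-th \emph{projection} of a
word over $N$ and the $J$-tuples keeps neutral letters and replaces each tuple
$t'$ by $t'(j)$. Let $R_t$ be the regular language of words whose $j$-th
projection lies in $R_{t(j)}$ for every $j\in J$. The \emph{lock-step
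compositions} $P_t$ are the least solution of the declaration
$t\ge c_t;R_t;r_t$, whose variables are the $J$-tuples.
\end{definition}

If $J=\{j\}$, this is the original declaration, so $P_t\equiv S_{t(j)}$.

\begin{lemma}[Parallel injection]\label{lem:inject}
For every $J$-tuple $t$ and every map $f:J'\to J$ from a finite nonempty set
$J'$, we have $P_t\le P_{t\circ f}$.
\end{lemma}
\begin{proof}
Replacing each tuple $t'$ by $t'\circ f$ maps $R_t$ into $R_{t\circ f}$. Thus
the assignment $P'_t=P_{t\circ f}$ satisfies
$c_t;R_t(P');r_t\le c_t;R_{t\circ f}(P);r_t\le P'_t$. It is a solution of the
declaration on $J$-tuples, and so lies above the least one.
\end{proof}

The strongest promise that the declaration makes about a block $w$ is the set
$\{X\mid w\in L(X)\}$, which we call the \emph{type} of $w$. Let $M$ be the set
of nonempty types of blocks. All members of a type $m\in M$ have the same
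bracket $(c_m,r_m)$.

A \emph{pattern} is a word over $N\cup M$. An \emph{instance} of a pattern
replaces each occurrence of a type by one of its members. Let $D_m$ be the
regular language of patterns $v$ with
\[
m=\{X\mid X\text{ has bracket }(c_m,r_m)\text{ and }v
\text{ has an instance in }R_X\}.
\]
Let $T$ be the least solution of the declaration $m\ge c_m;D_m;r_m$ on $M$.

\begin{lemma}[Decomposition into promises]\label{lem:types}
The language $L(T_m)$ is the set of blocks of type $m$. Moreover,
$S_X\equiv\bigcup_{m\ni X}T_m$ for all $X\in Q$.
\end{lemma}
\begin{proof}
Factor a balanced word $w$ into neutral letters and maximal blocks. If one of
these blocks has empty type, so has every block $cwr$. Otherwise, replacing the
blocks by their types gives the pattern $v$ of $w$, and
\begin{equation}\label{eq:pattern}
c_Xwr_X\in L(X)\quad\text{iff}\quad v\text{ has an instance in }R_X .
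\end{equation}
So $c_mwr_m$ has type $m$ iff $v\in D_m$. The first claim follows by induction
on the length of blocks.

For $\le$, put $S'_X=\bigcup_{m\ni X}T_m$. Then $R_X(S')\equiv R(T)$, where $R$
is the set of patterns with an instance in $R_X$. Every $v\in R$ is the pattern
of some word $w$. By \eqref{eq:pattern}, $c_Xwr_X$ has a type $m\ni X$, and then
$v\in D_m$. Hence
\[
c_X;R_X(S');r_X\;\le\;\bigcup_{m\ni X}c_m;D_m(T);r_m\;\le\;S'_X .
\]
So $S'$ is a solution, and $S_X\le S'_X$.

For $\ge$, we compose all members of a type in parallel. Let $\iota_m:m\to Q$ be
the inclusion, regarded as an $m$-tuple, and put $\Pi_m=P_{\iota_m}$. A tuple
$t'$ with range inside $m'\in M$ factors through $\iota_{m'}$. So
Lemma~\ref{lem:inject} gives
\begin{equation}\label{eq:range}
\Pi_{m'}\le P_{t'}\qquad\text{whenever }\operatorname{range}(t')\subseteq m'.
\end{equation}
Let $v\in D_m$, and choose an instance of $v$ in $R_X$ for each $X\in m$. Read
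in lock step, these instances form a word of $R_{\iota_m}$. Each tuple of that
word has its range inside the type at the same position of $v$. Therefore $D_m$
is contained in the language obtained from $R_{\iota_m}$ by substituting, for
each tuple, the set of types that contain its range. By \eqref{eq:range},
\[
c_m;D_m(\Pi);r_m\;\le\;c_m;R_{\iota_m}(P);r_m\;\le\;\Pi_m .
\]
Leastness gives $T_m\le\Pi_m$. Finally, $\Pi_m\le S_X$ for $X\in m$, by
\eqref{eq:range} for a one-element tuple.
\end{proof}

Outside $\mu$-terms, a program can match calls and returns that belong to
different subprograms, as $c^*;r^*$ does. The next lemma turns all such matches
into procedures. It is proved in Appendix~\ref{app:match}.

\begin{lemma}[Matching]\label{lem:match}
For every program $\alpha$ there is a finite automaton, with initial state
$s_0$, that has the following properties.
\begin{enumerate}
\item Its transitions are labeled by letters of $\alpha$ and by closed
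$\mu$-terms over these letters. The labels are visible programs if $\alpha$ is
visible.
\item Let $\alpha_s$ be the regular language of those label sequences accepted
from $s$ in which no label that is a call precedes a label that is a return.
Then $\alpha\equiv\alpha_{s_0}$ and $L(\alpha)=L(\alpha_{s_0})$.
\end{enumerate}
\end{lemma}

For this automaton, let $b_{st}$ describe the walks from $s$ to $t$ that use no
call or return transition. Let $\alpha_s^\uparrow$ describe the accepting walks
from $s$ that use no return transition. Splitting at the first return gives an
identity of regular languages:
\begin{equation}\label{eq:split}
\alpha_s=\alpha_s^\uparrow\;\cup\bigcup_{t\xrightarrow{r}t'}b_{st};r;\alpha_{t'} .
\end{equation}

\begin{proposition}[Language inclusion]\label{prop:incl}
If $\alpha,\alpha'$ are visible programs and $L(\alpha)\subseteq L(\alpha')$,
then $\alpha\le\alpha'$.
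\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:match} to both programs. By Lemma~\ref{lem:decl}, one flat
declaration covers all $\mu$-terms that label the two automata. Replace these
terms by unions of programs $T_m$, using Lemma~\ref{lem:types}. We obtain
$\alpha\equiv R(T)$ and $\alpha'\equiv R'(T)$, with unchanged languages. Here
$R,R'$ are regular languages over letters and types, and in their words no call
precedes a return.

Let $v\in R$, and replace each type in $v$ by a block of that type. The
resulting word lies in $L(\alpha)\subseteq L(\alpha')$, so it arises in the same
way from some $v'\in R'$. Both $v$ and $v'$ describe its unique factorization
into neutral letters, maximal blocks, and unmatched brackets. Each block has
only one type, so $v=v'$. Thus $R\subseteq R'$, and $R(T)\le R'(T)$.
\end{proof}

In particular, $\prog K$ is unique up to $\equiv$, and it commutes with the
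regular operations. We write $[K]\varphi$ for $[\prog K]\varphi$.

\subsubsection{Contracts for Call Stacks}\label{sec:contracts}

Fix an underivable formula $\chi$. Let $\Sigma$ consist of its subformulas,
including those in tests, together with the formulas $[\alpha_s]\psi$ for every
subformula $[\alpha]\psi$ and every state $s$ of the automaton for $\alpha$.

A \emph{label} is a consistent conjunction that contains each member of $\Sigma$
either unnegated or negated. A label $A$ \emph{contains} $\varphi$ in the first
case and \emph{omits} it in the second. If $\vdash A\to\varphi$ and
$\varphi\in\Sigma$, then $A$ contains $\varphi$. Fix a label $A_0$ that omits
$\chi$.

Let $\Lambda$ be the alphabet of the atomic programs in $\chi$ and the tests
$A?$, which we write simply as $A$. A \emph{path} is a word
$B_0x_1B_1\cdots x_nB_n$ with labels $B_i$ and atomic programs $x_i$. It
\emph{matches} every word $\tau_0x_1\tau_1\cdots x_n\tau_n$ in which $\tau_i$ is
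a sequence of tests of formulas contained in $B_i$. Call a program a
\emph{$\Sigma$-program} if its atomic programs occur in $\chi$ and its test
letters come from $\Sigma$. For such a program $\delta$, let $\Paths(\delta)$ be
the set of paths that match a word of $L(\delta)$.

\begin{lemma}[Paths]\label{lem:paths}
If $\delta$ is a visible $\Sigma$-program, then $\Paths(\delta)$ is a VPL and
$\delta\equiv\prog{\Paths(\delta)}$. Consequently,
\begin{equation}\label{eq:upper}
\delta\le\prog K\qquad\text{for every VPL }K\supseteq\Paths(\delta).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:decl}, $\delta\equiv R(S)$ with the same language, where $R$
is regular and $S$ is the least solution of a flat declaration. Treat variables
like atomic programs, and let $\widehat R$ and $\widehat R_X$ be the regular
languages of paths matching words of $R$ and $R_X$. These are the guarded
strings of \cite{KS}.

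Suppose first that all conjunctions were admitted as labels, consistent or not.
Reading the members of $\Sigma$ as propositional letters, $R$ and $\widehat R$
would then be equal in every model, and so would $R_X$ and $\widehat R_X$.
Inconsistent conjunctions give tests $\equiv0$ and can be dropped. Hence
$R\equiv\widehat R$ and $R_X\equiv\widehat R_X$ under every substitution for the
variables.

The declaration $X\ge c_X;\widehat R_X;r_X$ therefore has the same solutions as
the original one. Its least solution $\widehat S$ satisfies
$\delta\equiv\widehat R(\widehat S)$, and induction on the nesting of blocks
shows that $\widehat R(\widehat S)$ has language $\Paths(\delta)$. Now apply
Propositions~\ref{prop:vpl} and~\ref{prop:incl}.
\end{proof}

A \emph{violation} is a path in $\Paths(\alpha)$ whose first label contains
$[\alpha]\psi$ and whose last label omits $\psi$, for some visible subformula
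$[\alpha]\psi$ of $\chi$. The violations form a VPL $V$.

\begin{lemma}[Violations]\label{lem:viol}
$\vdash[\Lambda^*V\Lambda^*]\bot$.
\end{lemma}
\begin{proof}
The language $V$ is a finite union of languages
$K=\Paths(\alpha)\cap A\Lambda^*\cap\Lambda^*B$, where $A$ contains
$[\alpha]\psi$ and $B$ omits $\psi$. By Proposition~\ref{prop:incl}, box
formulas for each of the three components transfer to $K$. This gives
\[
\vdash A\to[K]\psi,\qquad\vdash\neg A\to[K]\bot,\qquad\vdash[K]\neg\psi .
\]
So $\prog K\equiv0$. Hence $\prog V\equiv0$ and
$\prog{\Lambda^*V\Lambda^*}\equiv0$.
\end{proof}

Let $\Gamma$ be the set of \emph{steps} $xB$, where $x\in\Lambda$ is atomic and
$B$ is a label. A step counts as a call, a return, or a neutral letter according
to $x$. A set of words over $\Gamma$ is a VPL iff it is a VPL when spelled out
over $\Lambda$. A \emph{history} is a word $u\in\Gamma^*$, and $\lab(u)$ is the
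last label of the path $A_0u$.

The \emph{monitor} is a complete deterministic visibly pushdown automaton over
$\Gamma$ that accepts $u$ iff $A_0u\in\Lambda^*V\Lambda^*$. We let its state $q$
record the last label, written $\lab(q)$. Its initial state is $q_0$, with
$\lab(q_0)=A_0$. The following VPLs do not depend on the contents of the stack:
\begin{align*}
\Bal(q,q')&=\{w\in\Gamma^*\mid w\text{ is balanced and leads from }q
  \text{ to }q'\},\\
\Err(q)&=\{w\in\Gamma^*\mid w\text{ has no unmatched return and leads from }q
  \text{ to an accepting state}\}.
\end{align*}

\begin{definition}[Contracts]
An \emph{exit} is a pair $(q',\rho)$ of a monitor state and a return step. An
\emph{environment} is a set $E$ of exits, or the symbol $\circ$, which stands
for the empty stack. Put
\[
F(q,E)=\Err(q)\cup\bigcup_{(q',\rho)\notin E}\Bal(q,q')\,\rho ,
\]
and let $F(q,\circ)$ be the language accepted from $q$ with empty stack. The
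\emph{contract} for a state $q$ and an environment $E$ is
\[
\Con(q,E)\;=\;\lab(q)\wedge[F(q,E)]\bot .
\]
For an environment $E$ and a stack symbol $g$, let $E_g$ be the set of exits
$(q',\rho)$ such that $\Con(q'',E)$ is consistent, where $q''$ is the state
reached from $q'$ by reading $\rho$ and popping $g$.
\end{definition}

A contract has the two parts of a promise in \cite{BMP}. Its commitment is that
no unfinished run of the current procedure produces a violation. Its
postcondition is that every finished run takes an exit in $E$. The environment
$E_g$ passes to a callee exactly those exits that the caller can consistently
accept. There are only finitely many contracts.

\begin{lemma}[Propagation of contracts]\label{lem:step}\leavevmode
\begin{enumerate}
\item $\vdash\Con(q,E)\to[\Bal(q,q')]\Con(q',E)$.
\item $\vdash\Con(q,E)\to[\sigma]\Con(q',E_g)$, if the call step $\sigma$ leads
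from $q$ to $q'$ and pushes $g$.
\item $\vdash\Con(q,\circ)\to[\rho]\Con(q',\circ)$, if the return step $\rho$
leads from $q$ to $q'$ on the empty stack.
\end{enumerate}
\end{lemma}
\begin{proof}
All language inclusions below are provable by Proposition~\ref{prop:incl}. A
nonempty word leading to $q'$ ends with the test $\lab(q')$, and the empty word
leads from $q$ to $q'$ only if $q=q'$. This proves the conjunct $\lab(q')$ in
all three items. The other conjunct follows in item~1 from
$\Bal(q,q')F(q',E)\subseteq F(q,E)$, and in item~3 from
$\rho F(q',\circ)\subseteq F(q,\circ)$.

In item~2 we must refute each part of $\sigma F(q',E_g)$. First,
$\sigma\Err(q')\subseteq\Err(q)\subseteq F(q,E)$. Next let
$(q_1,\rho)\notin E_g$, and let $q_2$ be reached from $q_1$ by reading $\rho$
and popping $g$. Then $\sigma\Bal(q',q_1)\rho\subseteq\Bal(q,q_2)$, and
$\Con(q_2,E)$ is inconsistent by the definition of $E_g$. So item~1 gives
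$\vdash\Con(q,E)\to[\sigma\Bal(q',q_1)\rho]\bot$.
\end{proof}

\subsubsection{Proof of Completeness for Visible Recursion}\label{sec:proof}

Suppose the history $u$ takes the monitor to state $q$ with stack
$g_1\cdots g_k$, where $g_k$ is on top. The \emph{contract of $u$} is
$\Con(q,E^k)$, where $E^0=\circ$ and $E^i=(E^{i-1})_{g_i}$. A history is
\emph{live} if the contracts of all its prefixes are consistent.

The empty history is live. Indeed,
$A_0F(q_0,\circ)\subseteq\Lambda^*V\Lambda^*$, so Lemma~\ref{lem:viol} gives
$\vdash A_0\to\Con(q_0,\circ)$. If $q$ is accepting, then
$\varepsilon\in F(q,E)$ and $\Con(q,E)$ is inconsistent. So the path of a live
history contains no violation.

\begin{lemma}[Witnesses]\label{lem:witness}
Let $[\alpha]\psi$ be a subformula of $\chi$ with $\alpha$ visible. Let $u$ be a
live history such that $\lab(u)$ omits $[\alpha_s]\psi$. Then there is
$w\in\Gamma^*$ such that $uw$ is live, $\lab(u)w\in\Paths(\alpha_s)$, and
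$\lab(uw)$ omits $\psi$.
\end{lemma}
\begin{proof}
We use induction on the height of the stack after $u$, simultaneously for all
$s$. Let $A=\lab(u)$, and let $\Con(q,E)$ be the contract of $u$.

\emph{Extensions that are not live.}
Form the finite graph whose vertices are the pairs of a monitor state and an
environment, with one edge for each implication in Lemma~\ref{lem:step}. Let
$Z_0$ be the language of the walks from $(q,E)$ to vertices with inconsistent
contracts. Put $Z=(Z_0\cup F(q,E))\Gamma^*$. This is a VPL, and
Lemmas~\ref{lem:reg}(3) and~\ref{lem:step} give
\begin{equation}\label{eq:Z}
\vdash\Con(q,E)\to[Z]\bot .
\end{equation}

Call $w\in\Gamma^*$ \emph{local} if no step of $w$, except possibly the last,
pops a symbol that was on the stack after $u$. We claim that $w\in Z$ whenever
$w$ is local and $uw$ is not live. Since $u$ is live, $w$ has a prefix $w'$ such
that the contract of $uw'$ is inconsistent. There are two cases.
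\begin{itemize}
\item Suppose $w'$ pops no symbol of that stack. Then it factors into balanced
words, returns on the empty stack, and unmatched calls. This factorization is a
walk from $(q,E)$ to the vertex for $uw'$, so $w'\in Z_0$.
\item Otherwise $w'=v\rho$ with $v\in\Bal(q,q')$ for some $q'$, and $\rho$ pops
the top symbol $g$. Here $E=E'_g$, where $E'$ is the environment of the
remaining stack. The contract of $uw'$ is the one whose consistency defines
membership of $(q',\rho)$ in $E'_g$. So $(q',\rho)\notin E$ and $w'\in F(q,E)$.
\end{itemize}

\emph{Proving a box.}
Let $\delta$ be a visible $\Sigma$-program and $\eta\in\Sigma$. Call $w$ a
\emph{witness for $(\delta,\eta)$} if $Aw\in\Paths(\delta)$ and $\lab(uw)$ omits
$\eta$. Call it live if $uw$ is live. We claim:
\begin{equation}\label{eq:box}
\text{if all witnesses for $(\delta,\eta)$ are local and none is live, then }
\vdash\Con(q,E)\to[\delta]\eta .
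\end{equation}
Under this hypothesis all witnesses lie in $Z$, so
\[
\Paths(\delta)\;\subseteq\;AZ\;\cup\bigcup_{B\ne A}B\Lambda^*\;\cup
\bigcup_{B\text{ contains }\eta}\Lambda^*B .
\]
For each language $K$ in this union, $\vdash\Con(q,E)\to[K]\eta$. For $AZ$ this
follows from \eqref{eq:Z}. For $B\Lambda^*$ it follows because the contract
implies $A$, and for $\Lambda^*B$ because $B$ implies $\eta$. Now
\eqref{eq:upper} gives \eqref{eq:box}.

\emph{The induction.}
The contract is consistent and implies $\neg[\alpha_s]\psi$. So it does not
provably imply $[\alpha_s]\psi$. If the stack is empty, every word is local, and
\eqref{eq:box} shows that $(\alpha_s,\psi)$ has a live witness.

If the stack is nonempty, consider the pair $(\alpha_s^\uparrow,\psi)$ and the
pairs $(b_{st};r,\,[\alpha_{t'}]\psi)$ from \eqref{eq:split}. Their witnesses
have no unmatched return before the last step, so they are local. If none were
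live, \eqref{eq:box} and \eqref{eq:split} would give
$\vdash\Con(q,E)\to[\alpha_s]\psi$. So some witness $w$ is live. If it belongs
to $(\alpha_s^\uparrow,\psi)$, we are done. Otherwise $uw$ has a lower stack,
and $\lab(uw)$ omits $[\alpha_{t'}]\psi$. The induction hypothesis gives a word
$w'$ for $uw$ and $t'$. By \eqref{eq:split}, $ww'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visible}]
Let $\chi$ be visible and underivable in the visible calculus. All formulas
constructed above are then visible. Define a model whose states are the live
histories. There is an $x$-edge from $u$ to $uxB$ whenever both are live, and
$p$ holds at $u$ iff $\lab(u)$ contains $p$. We show by induction on the
subformulas $\varphi$ of $\chi$ that
\begin{equation}\label{eq:truth}
\varphi\text{ holds at }u\quad\text{iff}\quad\lab(u)\text{ contains }\varphi .
\end{equation}
The propositional cases follow from the consistency of labels.

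Let $\varphi=[\alpha]\psi$. The induction hypothesis applies to the tests of
$\alpha$. So the $\alpha$-successors of $u$ are exactly the live histories $uw$
with $\lab(u)w\in\Paths(\alpha)$. Suppose $\lab(u)$ contains $\varphi$. Since
live histories contain no violation, the label of each such successor contains
$\psi$, and $\varphi$ holds at $u$. Suppose $\lab(u)$ omits $\varphi$. Then it
omits $[\alpha_{s_0}]\psi$, because $\alpha\equiv\alpha_{s_0}$. As
$\Paths(\alpha_{s_0})=\Paths(\alpha)$, Lemma~\ref{lem:witness} provides an
$\alpha$-successor whose label omits $\psi$. So $\varphi$ fails at $u$.

By \eqref{eq:truth}, $\chi$ fails at the empty history and is not valid.
\end{proof}

\subsection{Completeness for Hidden Recursion}\label{sec:hidden}

No effective sound calculus proves all valid formulas with hidden recursion
\cite{HPS}. Already for test-free programs over internal actions,
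$[\beta']p\to[\beta]p$ is valid iff $L(\beta)\subseteq L(\beta')$, and inclusion
of context-free languages is not recursively enumerable. The next theorem shows
that the obstacle is the hidden recursion in the hypothesis $[\beta']p$.

\begin{definition}[Verification formulas]
\emph{Verification formulas} are generated by
\[
\xi::=\varphi\mid\varphi\to\xi\mid\xi\wedge\xi\mid\xi\vee\xi\mid[\alpha]\xi ,
\]
where $\varphi$ is a visible formula and $\alpha$ is any program whose tests are
visible formulas.
\end{definition}

\begin{theorem}[Completeness for verification formulas]\label{thm:hidden}
Every valid verification formula is derivable in the full calculus.
\end{theorem}

The only new ingredient is that the upper bound \eqref{eq:upper} does not
require visibility.

\begin{lemma}[Visible approximation]\label{lem:approx}
In the full calculus, \eqref{eq:upper} holds for every $\Sigma$-program $\delta$.
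\end{lemma}
\begin{proof}
Let $K\supseteq\Paths(\delta)$ be a VPL. Let $K'$ be the set of words over the
letters of $\delta$ all of whose matching paths lie in $K$. Then
$L(\delta)\subseteq K'$. The complement of $K'$ is accepted by an automaton that
guesses the labels, checks the tests against them, and simulates an automaton
for the complement of $K$. So $K'$ is a VPL.

Take a complete deterministic automaton for $K'$. Call two balanced words
\emph{similar} if they induce the same map on its states. There are finitely
many similarity classes, and each is a VPL. Replacing a balanced factor of a
word by a similar one preserves membership in $K'$. If the word is balanced, it
also preserves its class. For a set $L$ of balanced words, let $\cl(L)$ be the
union of the classes that meet $L$.

Let $\beta$ be a balanced subprogram of $\delta$ outside tests. Let $\nu$ assign
unions of classes to its free variables, and let $L_\nu(\beta)$ be the resulting
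language. Write $\beta(\prog\nu)$ for the result of substituting the balanced
programs $\prog{\nu(X)}$. We show by induction on $\beta$ that
\[
\beta(\prog\nu)\;\le\;\prog{\cl(L_\nu(\beta))}.
\]
All cases except recursion follow from monotonicity and
Proposition~\ref{prop:incl}. For $\mu X.\beta$, let $L=L_\nu(\mu X.\beta)$ and
$\nu'=\nu[X\mapsto\cl(L)]$. Every word of $L_{\nu'}(\beta)$ arises from a word
of $L_{\nu[X\mapsto L]}(\beta)=L$ by replacing factors with similar ones. So
$\cl(L_{\nu'}(\beta))\subseteq\cl(L)$. The induction hypothesis gives
$\beta(\prog{\nu'})\le\prog{\cl(L)}$, and (Park) completes the case.

Now replace each maximal $\mu$-subterm $\kappa$ of $\delta$ outside tests by
$\prog{\cl(L(\kappa))}$. The result is a visible $\Sigma$-program $\delta'$ with
$\delta\le\delta'$ and $L(\delta')\subseteq K'$. Hence
$\Paths(\delta')\subseteq K$, and Lemma~\ref{lem:paths} gives
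$\delta'\le\prog K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Let $\chi$ be a verification formula that is underivable in the full calculus.
Build the model of live histories for that calculus. As before, the monitor
checks only the visible box subformulas. The proof of Lemma~\ref{lem:witness}
used the visibility of $\alpha$ and $\delta$ only to apply \eqref{eq:upper}. By
Lemma~\ref{lem:approx}, it now applies to every subformula $[\alpha]\psi$.

Equivalence \eqref{eq:truth} holds for the visible subformulas by the same
proof. We claim that each $\xi$ in the construction of $\chi$ fails at every
state whose label omits it. For visible $\xi$ this is \eqref{eq:truth}. The
cases $\varphi\to\xi$, $\wedge$, and $\vee$ follow from the consistency of
labels, \eqref{eq:truth}, and induction. If $\lab(u)$ omits $[\alpha]\xi$, then
Lemma~\ref{lem:witness} gives a live history $uw$ such that
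$\lab(u)w\in\Paths(\alpha)$ and $\lab(uw)$ omits $\xi$. The tests of $\alpha$
are visible, so $uw$ is an $\alpha$-successor of $u$ by \eqref{eq:truth}. By
induction, $\xi$ fails there. This proves the claim, and $\chi$ fails at the
empty history.
\end{proof}

\section{Related Work}\label{sec:related}

We group earlier work by the part of the argument that it concerns.

\paragraph{Nonregular Dynamic Logics}
The study of nonregular PDL \cite{HPS,KoP,HR,HS,LLS}, surveyed in
\cite[Chapter~9]{HKT}, has concentrated on decidability, expressiveness, and
finite models. The closest work is \cite{LLS}, which introduces recPDL and
decides it with tree automata. Theorem~\ref{thm:visible} axiomatizes that logic
and does not use its decision procedure.

\paragraph{Calculi for Recursion}
The two recursion principles in Figure~\ref{fig:calculus} are classical
\cite{Park}. Leivant \cite{Lei} proposed a calculus of this kind for PDL with
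recursive procedures, a setting in which full completeness is impossible. At the
first-order level, recursion has relatively or arithmetically complete calculi
\cite{Gor,Har}. They rely on an assertion language that can encode computations,
and they take its true sentences as axioms. Our completeness theorems have
neither resource.

\paragraph{Equational Completeness}
Proposition~\ref{prop:incl} is not new in substance. Its balanced case is
essentially \'Esik's completeness theorem for regular tree languages
\cite{Esik}, and Bolduc and Ktari \cite{BK} give an equational system for
visibly pushdown languages. Using a product system to avoid intersections in
induction invariants goes back to Boffa's work on regular identities
\cite{Boffa}; see also \cite{DDP}. We prove the proposition because it is needed
in this particular calculus. Language inclusion alone gives formulas
$[\alpha']\varphi\to[\alpha]\varphi$. The contracts are what handles arbitrary
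nesting of boxes, diamonds, and tests.

\paragraph{Compositional Reasoning}
Parallel injection and the term ``strongest promise'', which we use in proving
Proposition~\ref{prop:incl}, are taken from Brieger, Mitsch, and Platzer \cite{BMP}.
They build on assumption-commitment reasoning \cite{MC,ZRE}. In their calculus,
injection is an axiom and promises are expressed in an oracle logic. Here
injection is derived, and promises are programs and formulas of recPDL itself.

\paragraph{Pushdown Games}
Summarizing a stack by a set of admissible returns is Walukiewicz's technique
for pushdown games \cite{Wal}, which also applies to visibly pushdown games
\cite{LMS}. There the sets are claimed by a player. Our sets $E_g$ are
determined by consistency in the calculus, and Lemma~\ref{lem:step} shows that
the calculus can prove their propagation.

\section{Conclusion}\label{sec:conclusion}

Unfolding and Park induction, added to the axioms for regular programs, prove
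all valid formulas of PDL with visibly pushdown programs. They remain complete
when the programs under verification use arbitrary recursion. The proof
resembles reasoning about parallel programs: the obligations on a run
are composed in lock step, and the call stack is described to a procedure by one
of finitely many contracts.

Two questions are not answered here. Our derivation of a formula that mentions
only one nonregular program, such as $\kappa_1$, may use other visible programs,
so it does not axiomatize that fragment within its own language. We also do not
treat the operator for infinite computations from \cite{LLS}, for which contracts
would have to record progress as well as consistency.

\appendix

\section{Declarations}\label{app:decl}

\begin{proof}[Proof of Lemma~\ref{lem:decl}]
For item~1, allow inequalities $X_i\ge c_i;\beta_i;r_i$ with arbitrary balanced
bodies, and use induction on their number $n$. The case $n=0$ is trivial.
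Otherwise let $\tau=\mu X_n.(c_n;\beta_n;r_n)$, and substitute $\tau$ for $X_n$
in the other inequalities. Let $S$ be the least solution of this smaller system,
and put $S_{X_n}=\tau(S)$. This is a solution by $(\mu)$.

If $S'$ is any solution, then $\tau(S')\le S'_{X_n}$ by (Park). By monotonicity,
$S'$ solves the smaller system. So $S_{X_i}\le S'_{X_i}$ for $i<n$, and
$\tau(S)\le\tau(S')\le S'_{X_n}$. The same argument applies to languages and
gives $L(S_X)=L(X)$. Only visible $\mu$-binders are introduced.

For item~2, give a separate variable $X_i$ to every occurrence, outside tests,
of a subterm $\tau_i$ of the form $\mu X_i.(c_i;\beta_i;r_i)$. Do the same for
every occurrence $\tau_i=c_i;\beta_i;r_i$ that is not directly under a binder.
Replacing the maximal such subterms of $\beta_i$ by their variables leaves a
regular expression $R_i$ over neutral letters and variables. This defines a flat
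declaration $X_i\ge c_i;R_i;r_i$.

Working from the outside in, let $\kappa_i$ be $\tau_i$ with each free variable
$X_j$ replaced by $\kappa_j$. By $(\mu)$, the $\kappa_i$ form a solution, so
$S_{X_i}\le\kappa_i$. Conversely, $\tau_i(S)\le S_{X_i}$ by induction on the
size of $\tau_i$. Indeed, the induction hypothesis and monotonicity give
\[
c_i;\beta_i(S);r_i\;\le\;c_i;R_i(S);r_i\;\le\;S_{X_i},
\]
and (Park) applies if $\tau_i$ has a binder. Each of the given terms is a closed
$\tau_i$, so $\kappa_i=\tau_i(S)\equiv S_{X_i}$. Again the same argument applies
to languages.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vpl}]
The languages of a flat declaration are VPLs. An automaton simulates a finite
automaton for $R_X$. To pass a variable $Y$, it reads $c_Y$, pushes the state at
which to resume, simulates $R_Y$, and pops on reading $r_Y$. The first claim
follows from Lemma~\ref{lem:decl} and the closure properties of VPLs.

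Conversely, take an automaton for $K$. Form a graph from its neutral
transitions. For each call transition $s\xrightarrow{c}s'$ and return transition
$t\xrightarrow{r}t'$ that use the same stack symbol, add an edge from $s$ to
$t'$ labeled by a new variable $X$. Declare $X\ge c;R_X;r$, where $R_X$
describes the walks from $s'$ to $t$ in the resulting graph. By induction on
nesting, these walks generate exactly the balanced words that lead from $s'$ to
$t$.

Now add the call transitions and the return transitions for the empty stack. The
accepting walks in which no call precedes a return generate $K$. Substituting
the least solution into a regular expression for these walks gives $\prog K$. If
all words of $K$ are balanced, the last two kinds of edges can be left out, and
$\prog K$ is balanced.
\end{proof}

\section{Matching Calls with Returns}\label{app:match}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
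Regard $\alpha$ as a regular expression over letters and maximal $\mu$-subterms.
Take a finite automaton $\mathcal A$ for it, with initial state $s_0$ and
without $\varepsilon$-transitions. For each call transition
$s\xrightarrow{c}s'$ and return transition $t\xrightarrow{r}t'$ of $\mathcal A$,
add a \emph{summary transition} from $s$ to $t'$, labeled by a new variable $X$.
Declare $X\ge c;R_X;r$, where $R_X$ describes the walks from $s'$ to $t$ in the
enlarged automaton that use no call or return transition. Let $S$ be the least
solution, and replace each label $X$ by $S_X$. This is the required automaton.
Item~1 holds by Lemma~\ref{lem:decl}, and
\begin{equation}\label{eq:summary}
c;b_{s't};r\;\le\;S_X .
\end{equation}

\emph{Equality of languages.}
By induction on length, every word of $L(X)$ is generated by a walk of
$\mathcal A$ from $s$ to $t'$. So $L(\alpha_{s_0})\subseteq L(\alpha)$.
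Conversely, suppose a call precedes a return in an accepting walk. Choose such a
pair with no call or return between them, and replace that segment by its
summary transition. The walk becomes shorter, and its language can only grow.
Repeating this gives a walk described by $\alpha_{s_0}$.

\emph{Proof of $\alpha\le\alpha_{s_0}$.}
We show $x;\alpha_{s'}\le\alpha_s$ for each transition $s\xrightarrow{x}s'$ of
$\mathcal A$. If $x$ is not a call, this is an inclusion of regular languages.
If $x=c$, split $\alpha_{s'}$ as in \eqref{eq:split}. Then
$c;\alpha_{s'}^\uparrow\le\alpha_s$ is a regular inclusion, and
\eqref{eq:summary} gives
$c;b_{s't};r;\alpha_{t'}\le S_X;\alpha_{t'}\le\alpha_s$. Since $1\le\alpha_f$
for final states $f$, Lemma~\ref{lem:reg}(3) yields $\alpha\le\alpha_{s_0}$.

\emph{Proof of $\alpha_{s_0}\le\alpha$.}
Fix $\varphi$. Let $\theta_s=[e_s]\varphi$, where $e_s$ describes the accepting
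walks of $\mathcal A$ from $s$. Then $\vdash\theta_s\to[x]\theta_{s'}$ for each
transition of $\mathcal A$. We need the same for each summary transition $X$
from $s$ to $t'$. Define the closed balanced program
\[
S'_X=(\neg\theta_s?;S_X)\cup(S_X;\theta_{t'}?).
\]
It satisfies $S'_X\le S_X$ and $\vdash\theta_s\to[S'_X]\theta_{t'}$. Let
$\delta=c;R_X(S');r$. Monotonicity gives $\delta\le S_X$, and
Lemma~\ref{lem:reg}(3) gives $\vdash\theta_s\to[\delta]\theta_{t'}$. Therefore
\[
\delta\;\equiv\;(\neg\theta_s?;\delta)\cup(\theta_s?;\delta)
\;\le\;(\neg\theta_s?;\delta)\cup(\delta;\theta_{t'}?)\;\le\;S'_X .
\]
So $S'$ is a solution. Hence $S_X\le S'_X$ and
$\vdash\theta_s\to[S_X]\theta_{t'}$. Now apply Lemma~\ref{lem:reg}(3) to the
enlarged automaton. Since $e_{s_0}\equiv\alpha$ and $\vdash\theta_f\to\varphi$
for final states $f$, we obtain $\vdash[\alpha]\varphi\to[\alpha_{s_0}]\varphi$.
\end{proof}

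\end{document}
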